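# Lifetime of the antiparallel state of the Ising model on two connected Barabási–Albert networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the temperature at which two connected Barabási–Albert networks lose their antiparallel Ising order. The networks are quenched and no mean-field approximation is made. For a small density $p$ of inter-network links and equal sizes the threshold is $T_{c-}\simeq(m-1)/(2p)$, and unequal sizes also give a closed formula. The threshold does not grow with the number of nodes $N$. We derive the free energy as an explicit function of the two weighted spins. We then prove that the antiparallel lifetime is exponential in $N$ below the threshold, with an explicit exponent, and subexponential above it.

## I. Introduction

The Ising ferromagnet on a Barabási–Albert (B-A) network [1] orders below a temperature that grows logarithmically with size. This was seen in simulations [2] and explained by mean-field theory [3], and the infinite network is now known to be ordered at every temperature [4]. If spins are read as opinions, two weakly joined networks model two communities, and one asks how long these can disagree.

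Suchecki and Hołyst [5] linearized the mean-field equations of such a pair. For identical networks they found parallel order below $T_{c+}$ and antiparallel order below $T_{c-}$, with $T_{c\pm}=(1\pm p)(m/2)\ln N_A$. They later showed that the antiparallel state ends in a jump at a lower temperature, which they located analytically for constant degrees and numerically for B-A networks [6]. The phase diagram of coupled random graphs was studied in [7]. Rigorous work treats communities built on complete graphs [8], block models [9] and random mean-field couplings [10]. We know of no formula for the threshold on grown networks, and no proof that it exists.

We show that in the thermodynamic limit, as $p\to0$,

$$T_{c-}\simeq\frac{m-1}{2p\cosh z},\qquad z-\tanh z=\tfrac12\left|\ln\frac{N_A}{N_B}\right|. \tag{1}$$

The method is to freeze the oldest nodes so that the rest of the system is just subcritical. Our linear equations and the factor $[(m-1)/(m+1)]^{T/2}$ have counterparts in Riordan's work on percolation [11]. The passage from a tree to a finite graph is in the manner of [12]. We first compute the free energy, and then prove that it governs the dynamics.

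## II. Model

Network $a\in\{A,B\}$ has $N_a=\nu_aN$ nodes, with $\nu_A+\nu_B=1$, and $\bar a$ denotes the other network. Each starts from two nodes joined by $m\ge2$ links. Every later node sends $m$ links, one after another, to older nodes chosen in proportion to their current degrees. Multiple links are allowed; this is the sequential model of [13].

Let $k_i$ be the resulting intra-network degree and $E_{aa}=\sum_{i\in a}k_i$. We add $E_{AB}$ independent cross links, choosing each end in proportion to $k_i$. Put $p_a=E_{AB}/E_{aa}$ and $p=\sqrt{p_Ap_B}$.

With unit coupling, the Gibbs measure is $\mu(s)\propto\prod_{\rm links}(1+\theta s_is_j)$, where $\theta=\tanh\beta$ and $\beta=1/T$. The weighted spins are $S_a=\sum_{i\in a}k_is_i/E_{aa}$. The dynamics is heat-bath Glauber dynamics with rate one per spin.

We fix $m$, $\nu_a$ and

$$\lambda_a=\frac{p_aT}{m-1},\qquad \lambda=\sqrt{\lambda_A\lambda_B},\qquad \gamma=\nu_A\lambda_A=\nu_B\lambda_B>0, \tag{2}$$

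and let first $N\to\infty$, then $T\to\infty$. A quantity is $o(1)$ if, for every $\delta>0$ and every sufficiently large fixed $T$, its modulus is below $\delta$ with probability tending to one as $N\to\infty$. The symbol $o(N)$ always refers to fixed $T$. Constants $C$ do not depend on $T$ or $N$.

The natural scales are

$$\varrho=\sqrt{\frac{m-1}{m+1}},\quad \varepsilon=e^{\alpha}\varrho^{1/\theta},\quad S_0=\frac{\varepsilon}{\varrho\theta},\quad n=2m(m+1)\varepsilon^2N. \tag{3}$$

Here $\alpha=\int_0^1(\tanh u-u)u^{-2}du+\int_1^\infty u^{-2}\tanh u\,du-\psi(m+2)$, and $\psi$ is the digamma function. We write $\mathbf x=(x_A,x_B)=(S_A,S_B)/S_0$.

## III. Analytic calculations

### A. Hubs and bulk

We use two known properties of a B-A network. Below, $\Gamma_j$ is the gamma law of shape $j$ and unit scale, and $\mathbb E_j$ averages over $\xi\sim\Gamma_j$.

*(i) Urn representation* [13]. There are random weights $\varphi_i$, with partial sums $\Phi_i$, such that given the weights the links of node $j$ go independently to $i<j$ with probability $\varphi_i/\Phi_{j-1}$. The ratios $\varphi_i/\Phi_i$ are independent Beta$(m,(2i-3)m)$ variables, and $\Phi_i-\sqrt{i/N_a}\to0$ uniformly, in probability.

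*(ii) Local limit* [13,14]. Label node $i$ by $w=\varepsilon\sqrt{N_a/i}$. The empirical law of labelled finite neighbourhoods converges in probability to that of the following tree.

- The root label has density $2\varepsilon^2/w^3$ on $w>\varepsilon$.
- The out-links of a node $w$ end independently at $w'>w$ with density $w/w'^2$. Its in-links come from a Poisson process on $(\varepsilon,w)$ with intensity $\xi w/w'^2$.
- The root has $m$ out-links and $\xi\sim\Gamma_m$. A node reached by an out-link (type "out") has $m$ out-links and $\xi\sim\Gamma_{m+1}$. A node reached by an in-link (type "in") has $m-1$ further out-links and $\xi\sim\Gamma_m$.

In this limit a node of degree $k$ also has Poisson$(p_ak)$ cross links. Each leads to a degree-biased root of the other network (type "cr"). The in-degree of a root is negative binomial with index $m$, and biasing by $k$ raises the index to $m+1$. So type "cr" has label density $\varepsilon/w^2$, $m$ out-links and $\xi\sim\Gamma_{m+1}$.

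The mean degrees of types out, in and cr are $(m+1)w/\varepsilon$, $mw/\varepsilon$ and $(m+1)w/\varepsilon-1$. Since the mean degree of the graph converges to that of the root, any $o(N)$ nodes carry $o(N)$ links.

Fix $\kappa\ge1+4\max_a\lambda_a$ and put $w_*=e^{\alpha-\kappa}$. Constants written $C_0$ are independent of $\kappa$ as well. The $O(n)$ nodes with $w>w_*$ are *hubs*, with spins $\tau$. The other nodes form the *bulk*. A *stub* is an intra-network link between the bulk and a hub.

Condition on the weights and on everything visible in the bulk. By (i), the stubs then choose their hubs independently, in proportion to $\varphi_i$. Let $g_i\propto\varphi_i$ be normalized so that the hubs of network $a$ have total weight $n\nu_a/[(m+1)w_*]$, and put

$$\chi_a(\tau)=\frac1n\sum_{\text{hubs of }a}g_i\tau_i .$$

For fixed $\tau$, the spins at the stubs are independent with mean $X_a=(m+1)w_*\chi_a/\nu_a$.

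By (i), $g_i\simeq\xi_iw_i$ with independent $\xi_i\sim\Gamma_m$. Write $x_i$ for the component of $\mathbf x$ belonging to the network of $i$. The law of large numbers gives $\max g_i=o(N)$, $\sum_{g_i>L}g_i\le Cn/L$ and

$$\frac1n\sum_{\rm hubs}\ln\cosh(g_ix_i)\to K(\mathbf x)=\sum_a\frac{\nu_a}{m(m+1)}\int_{w_*}^\infty\mathbb E_m\ln\cosh(\xi wx_a)\frac{dw}{w^3}. \tag{4}$$

We shall compute, for all $\tau$ at once and bounded $\boldsymbol\zeta\in\mathbb R^2$,

$$\mathcal L(\tau,\boldsymbol\zeta)=\ln\sum_{\text{bulk spins}}e^{n\boldsymbol\zeta\cdot\mathbf x}\prod_{\rm links}(1+\theta s_is_j). \tag{5}$$

The tilt is a field $h_ak_i$, where $h_a\to(m+1)\varrho\theta\varepsilon\zeta_a/\nu_a$ as $N\to\infty$.

### B. Cavity equations

Cut the tree at the hubs, and for now omit cross links that end in hubs. Let $\sigma_v$ be the magnetization of $v$ in its own subtree. A child $j$ sends the message $y_j=\theta\sigma_j$. The field acts as $k$ extra children with $y_j=\tanh h_a$. Then

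$$\sigma_v=\tanh\sum_j\operatorname{artanh}y_j=\sum_jy_j-D_v,\qquad|\sigma_v|\le\sum_j|y_j|,\qquad|D_v|\le\sum_{j<l}|y_jy_l|. \tag{6}$$

Both bounds follow by induction from the addition formula for $\tanh$.

Let $\sigma^{\rm out}(w)$, $D^{\rm out}(w)$ and so on be the means for each type. In network $a$ define

$$U(w)=\frac{\theta X_a}{w_*}+\theta\int_w^{w_*}\sigma^{\rm out}\frac{dw'}{w'^2},\quad V(w)=q+\theta\int_\varepsilon^w\sigma^{\rm in}\frac{dw'}{w'^2},\quad W=\theta\int_\varepsilon^{w_*}\sigma^{\rm cr}\frac{dw}{w^2}, \tag{7}$$

where $q=p_aW_{\bar a}+\varepsilon^{-1}\tanh h_a$. On average an out-link brings $wU$ and all in-links together bring $\xi w(V-q)$. The cross links and the field bring $\varepsilon q$ per unit of degree. Hence

$$\begin{aligned}\sigma^{\rm out}&=w[mU+(m+1)V]-D^{\rm out},\\ \sigma^{\rm in}&=w[(m-1)U+mV]-D^{\rm in},\\ \sigma^{\rm cr}&=w[mU+(m+1)V]-\varepsilon q-D^{\rm cr}.\end{aligned} \tag{8}$$

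In the variable $t=\theta\ln(w/\varepsilon)$ this gives

$$\dot U=-mU-(m+1)V+\frac{D^{\rm out}}w,\qquad\dot V=(m-1)U+mV-\frac{D^{\rm in}}w. \tag{9}$$

One solution without the $D$ terms is $U_0=\cosh t-m\sinh t$, $V_0=(m-1)\sinh t$. The function $U_0$ vanishes at $t=\ln(1/\varrho)$. The bulk ends at $t_*=\ln(1/\varrho)-\theta\kappa$, where $U_0=\sqrt{m^2-1}\sinh(\theta\kappa)$ and $V_0\to\varrho$.

*Linear bound.* Define the path sum $P_v$ as the minimal solution of $P_v=\theta\sum_jP_j+k\tanh|h_a|$, with $P=1$ at all hubs, including those reached by cross links. By (6), $|\sigma_v|\le P_v$.

The means of $P$ obey (7) and (8) with $D=0$ and $X_a=X=1$, except that $W$ gains a hub term. In either case $W\le U(\varepsilon)$. For given $X,q\ge0$ the linear equations have the nonnegative solution

$$(U,V)=\frac{1}{U_0(t_*)}\left[\frac{\theta X}{w_*}\big(U_0(t),V_0(t)\big)+q\big((m+1)\sinh(t_*-t),\,U_0(t_*-t)\big)\right]. \tag{10}$$

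In $U(\varepsilon)$, the coefficient of $W_{\bar a}$ tends to $\lambda_a/\kappa\le1/4$. A large constant bound on $W_A,W_B$ therefore reproduces itself. Thus (10) provides a supersolution, and for large $T$

$$|U|,|V|,|W|\le\bar U:=C_0\left(\frac{X}{\kappa w_*}+|\boldsymbol\zeta|\right),\qquad q=O(\theta). \tag{11}$$

This bound has two consequences.

First, every bulk node has a stub with probability at least $\varepsilon/w_*$. Finiteness of the mean of $P$ thus forces $\theta^d$ times the mean size of generation $d$ to tend to zero. On a tree, reversing a frozen spin at distance $d$ changes a magnetization by at most $2\theta^d$, whatever the fields. So the influence of everything beyond depth $d$ vanishes as $d\to\infty$, uniformly in the hub spins.

This makes $\sigma_v$ well defined. By (ii), it also makes sums of cavity magnetizations on the finite graph converge to their tree values. On the finite graph we cut path sums at depth $d$, count the bulk nodes at that depth as hubs, and let $d\to\infty$ after $N\to\infty$. Neighbourhoods that are not trees contribute $o(N)$ to each sum.

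Second, given $k$, the subtrees on distinct links are independent. The mean of $\theta P_j$ is at most $C_0\bar Uw$ for an out-link. It is at most $C_0\bar U\varepsilon$ for an in-link, because $\theta\ln(w/\varepsilon)$ is bounded. The same bound holds for the cross links and the field, per unit of degree. Since $\mathbb Ek^l\le C_0(w/\varepsilon)^l$ for $l\le3$, we obtain:

> (M) The sum, over $l\le3$ distinct children, of the product of their values $\theta P_j$ has mean at most $C_0(\bar Uw)^l$.

In particular, the mean of $|D_v|$ is at most $Cw^2$.

*The limit $T\to\infty$.* Pass to a subsequence along which $\varrho W_a\to x_a$. The total contribution of the $D$ terms to (9) is $O(\theta)$. Hence $W=U(\varepsilon)+O(\theta)$ and $V(w_*)=V_0(t_*)U(\varepsilon)+O(\theta)$. For each fixed $w$ it follows that $V(w)\to x_a$ and $U(w)\to0$.

Given $\xi$, the in-link messages form a compound Poisson sum with mean $\xi w(V-q)$. Its variance is $O(\theta\xi)$, since $|y_j|\le\theta$. The other messages vanish in mean, and replacing $\operatorname{artanh}y_j$ by $y_j$ has relative error $O(\theta^2)$. Therefore

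$$D^{\rm out}(w)\to\mathbb E_{m+1}[\xi wx_a-\tanh(\xi wx_a)].$$

Differentiating $UV_0-VU_0$ with (9) and integrating gives

$$\frac{\theta X_a}{w_*}V_0(t_*)-V(w_*)U_0(t_*)+q=\theta\int_\varepsilon^{w_*}\big(D^{\rm out}V_0+D^{\rm in}U_0\big)\frac{dw}{w^2}. \tag{12}$$

Multiply by $\nu_a/[(m+1)\varrho\theta]$. At fixed $w$ we have $U_0\to0$ and $V_0\to\varrho$, so dominated convergence yields

$$\chi_a+\zeta_a=\nu_a\kappa x_a-\gamma x_{\bar a}+\frac{\nu_a}{m+1}\int_0^{w_*}\mathbb E_{m+1}[\xi wx_a-\tanh(\xi wx_a)]\frac{dw}{w^2}. \tag{13}$$

By the definition of $\alpha$, as $\delta\to0$,

$$\int_\delta^\infty\mathbb E_{m+1}\tanh(\xi wx)\frac{dw}{w^2}-(m+1)x\,(\alpha-\ln|\delta x|)\to0 .$$

The right side of (13) is therefore $\partial\Psi/\partial x_a$, where $\Psi=F+K$ and

$$F(\mathbf x)=\sum_a\frac{\nu_a}2x_a^2\left(\ln|x_a|-\frac12\right)-\gamma x_Ax_B. \tag{14}$$

The integral in (13) increases with $x_a$, so

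$$\nabla^2\Psi\ge\Lambda:=\begin{pmatrix}\nu_A\kappa&-\gamma\\-\gamma&\nu_B\kappa\end{pmatrix}>0. \tag{15}$$

Thus (13) has the unique solution $\mathbf x=\nabla\Psi^*(\boldsymbol\chi+\boldsymbol\zeta)$, where $\Psi^*$ is the Legendre transform. The argument allows $\boldsymbol\chi$ and $\boldsymbol\zeta$ to vary along the subsequence, so the convergence is uniform on bounded sets. Without the $D$ terms, the same calculation gives $\mathbf x=\Lambda^{-1}(\boldsymbol\chi+\boldsymbol\zeta)$.

### C. Free energy

For a link $e$ from a hub to the bulk, let $\sigma_e$ and $P_e$ refer to its bulk end with $e$ removed. Nodes with label in $dw$ carry $2mN_a\varepsilon^2dw/(w_*w^2)$ stubs. Averaging over the stub spins, as $N\to\infty$,

$$\frac\theta n\sum_{\text{stubs of }a}\mathbb E\,\sigma_e\to\frac{\nu_a}{(m+1)w_*}\,[V(w_*)-q]. \tag{16}$$

The same count applies to $P_e$. There are also $O(pN\varepsilon)$ cross links with one hub end, and for these $\theta P_e$ has mean $O(\varepsilon)$. So for each fixed $0<\eta\le1$,

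$$\theta\sum_e\min(\eta P_e,1)\le C\eta n . \tag{17}$$

We now evaluate (5) in three steps.

*Removing links.* Each of the $O(n)$ hub–hub links changes $\mathcal L$ by at most $2\theta$. A cross link with one hub end changes it by at most $2\theta\min(P_e,1)$, and these amounts add up to $O(pn)$. The hubs' share of $\mathbf x$ is $O(\theta)$. We may omit all three at a cost $o(n)$.

*Concentration.* Reversing the spin at stub $e$ changes $\mathcal L$ by at most $4\theta\min(P_e,1)$. By (17), the squares of these numbers sum to at most $C\theta n$. McDiarmid's inequality [15] bounds the probability of a deviation $\delta n$ from the conditional mean by $2e^{-\delta^2n/(C\theta)}$. There are only $e^{Cn}$ hub configurations, so for small $\theta$ none deviates that much. Convexity extends this from a finite grid of values $\boldsymbol\zeta$ to bounded sets.

*The mean.* The conditional mean depends on $\tau$ only through $\boldsymbol\chi$. Its derivative in $X_a$ is $\sum_e\mathbb E\operatorname{artanh}(\theta\sigma_e)$. By (16), its derivative in $\chi_a$ is $n[V_a(w_*)+o(1)]$. Its derivative in $\zeta_a$ is $n[\varrho W_a+o(1)]$, because a degree-biased node has type "cr". Both brackets tend to the solution $x_a$ of (13).

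Integrating, we obtain, uniformly in $\tau$ and bounded $\boldsymbol\zeta$,

$$\mathcal L(\tau,\boldsymbol\zeta)=\text{const}+n\Psi^*\big(\boldsymbol\chi(\tau)+\boldsymbol\zeta\big)+o(n). \tag{18}$$

Since $\Psi^*$ is differentiable, the Gärtner–Ellis theorem [16] applies. Given $\tau$, the vector $\mathbf x$ obeys a large deviation principle with speed $n$ and rate $\Psi(\mathbf x)-\mathbf x\cdot\boldsymbol\chi+\Psi^*(\boldsymbol\chi)$. This is uniform in $\tau$, since $\boldsymbol\chi$ is bounded. In particular $\mathbf x$ concentrates at $\hat{\mathbf x}(\tau)=\nabla\Psi^*(\boldsymbol\chi(\tau))$, which lies in a fixed disc.

Let $\mathbb P_{\mathbf x}(\tau)\propto e^{n\mathbf x\cdot\boldsymbol\chi(\tau)}$ be the law of independent hubs in the fields $g_ix_i$, and put $\hat F=F-\min F$. By (4), the joint probability of $\tau$ and of a value near $\mathbf x$ is $e^{-n\hat F(\mathbf x)+o(n)}\mathbb P_{\mathbf x}(\tau)$. The hub marginal is therefore

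$$\mu_H(\tau)=e^{o(n)}\max_{\mathbf x}e^{-n\hat F(\mathbf x)}\mathbb P_{\mathbf x}(\tau), \tag{19}$$

with the maximum taken over that disc or any larger fixed one. Summing the joint probability over $\tau$ proves the following.

**Result 1.** *The function (14) is the quenched free energy. For every closed set $\mathcal C$ and open set $\mathcal O$ in the plane,*

$$\tfrac1n\ln\mu(\mathbf x\in\mathcal C)\le-\inf_{\mathcal C}\hat F+o(1),\qquad\tfrac1n\ln\mu(\mathbf x\in\mathcal O)\ge-\inf_{\mathcal O}\hat F-o(1).$$

The auxiliary parameter $\kappa$ has dropped out.

### D. Critical temperature

Put $\sqrt{\nu_A}\,x_A=R\cos\omega$ and $\sqrt{\nu_B}\,x_B=R\sin\omega$. Then $F=\frac12R^2[\ln R-\frac12+Q(\omega)]$, where

$$Q=\cos^2\omega\,\ln\frac{|\cos\omega|}{\sqrt{\nu_A}}+\sin^2\omega\,\ln\frac{|\sin\omega|}{\sqrt{\nu_B}}-\lambda\sin2\omega .$$

Along each ray, $F$ falls to the single minimum $-\frac14e^{-2Q}$ and then rises. With $r=\ln|x_A/x_B|$ and $r_0=\frac12\ln(\nu_B/\nu_A)$,

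$$Q'=-\sin2\omega\,[\,r\pm2\lambda\sinh(r-r_0)\,]. \tag{20}$$

The upper sign holds for parallel order and the lower sign for antiparallel order. On the axes $Q'\ne0$. The parallel bracket has one zero, which gives the global minima $\pm\mathbf x_+$.

Antiparallel stationary points are the zeros of $\Theta(r)=2\lambda\sinh(r-r_0)-r$. At such a point,

$$|x_A|=e^{-\lambda_Ae^{-r}},\quad|x_B|=e^{-\lambda_Be^{r}},\quad F=-\tfrac14(\nu_Ax_A^2+\nu_Bx_B^2),\quad\det\nabla^2F=-\nu_A\nu_B\Theta'(r). \tag{21}$$

For $\lambda\ge1/2$ the function $\Theta$ is increasing. For $\lambda<1/2$ its local extreme values are $\pm(u-\tanh u)-r_0$, where $\cosh u=1/(2\lambda)$. With $z$ as in (1), define

$$\lambda_c=\frac1{2\cosh z}.$$

For $\lambda>\lambda_c$ there is one zero, a nondegenerate saddle. For $\lambda<\lambda_c$ there are three zeros $r_1<r_2<r_3$: a saddle, a minimum and a saddle. In this case we call the sector $x_A>0>x_B$, $r_1<r<r_3$ the *well*. Its depth is

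$$\Delta=\min\{F(r_1),F(r_3)\}-F(r_2), \tag{22}$$

evaluated with (21). We set $\Delta=0$ for $\lambda\ge\lambda_c$.

The condition $\lambda=\lambda_c$ is formula (1). An antiparallel stationary point exists at every $\lambda$, so the existence of an antiparallel solution does not locate the threshold.

For equal sizes the antiparallel minimum is $|S_a|=S_0e^{-\lambda}$, and

$$\Delta=\tfrac14\left[e^{-2\lambda}-e^{-r\coth r}\cosh r\right],\qquad r=2\lambda\sinh r>0. \tag{23}$$

The barrier closes as $\frac3{8e}(1-2\lambda)^2$, while the weighted spins stay nonzero. A small difference in sizes lowers $pT_{c-}$ by the fraction $\frac12\left(\frac32|\ln(N_A/N_B)|\right)^{2/3}$, so the threshold has a cusp at equal sizes. For $N_A\ll N_B$ it approaches $(m-1)/(ep_A)$.

## IV. Dynamic results

Fix $\delta>0$, and let $\mathcal T$ be the set of configurations with $\mathbf x$ within $\delta$ of $\pm\mathbf x_+$. The next statements hold for every sufficiently large fixed $T$, with probability tending to one as $N\to\infty$.

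**Result 2.** *(a) If $\lambda<\lambda_c$ and the dynamics starts from $\mu$ conditioned on the well, then $S_A>0>S_B$ up to time $e^{(\Delta-\delta)n}$. (b) For every $\lambda$ and every initial configuration, the system is in $\mathcal T$ at time $e^{(\Delta+\delta)n}$.*

**Result 3.** *If $\lambda>\lambda_c$, the mean time to reach $\mathcal T$ is $e^{o(N)}$, from every initial configuration.*

All our estimates allow $\lambda$ to depend on $T$ and converge. So fix $\eta>0$ and a sufficiently small $p$, and let $T_{c-}$ be the right side of (1). The lifetime is then exponential in $N$ for $\eta\le T/T_{c-}\le1-\eta$, and subexponential for $1+\eta\le T/T_{c-}\le1/\eta$.

### A. Relaxation of the bulk

For a probability measure $\pi$, let

$$\mathcal E_\pi(f)=\sum\min\{\pi(s),\pi(s')\}\,[f(s)-f(s')]^2,$$

summed over pairs differing in one spin. The Dirichlet form of the dynamics lies between $\mathcal E_\mu/2$ and $\mathcal E_\mu$. We shall use the elementary fact

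$$\pi'\le c\,\pi\quad\Longrightarrow\quad(\pi'f-\pi f)^2\le c\operatorname{Var}_\pi f. \tag{24}$$

We also use Theorem 3 of Mossel and Sly [17], for Ising ferromagnets with arbitrary fields. Suppose all balls of radius $d$ have bounded volume and bounded mixing time under any boundary condition. Suppose the maximal influences of the boundary spins on the probability of $+$ at the centre sum to at most $1/4$. Then the spectral gap has a lower bound depending only on these bounds.

Call a bulk node bad if its $d$-ball in the bulk is not a tree, has volume above a chosen bound, or has more than $\theta^{-d}/4$ boundary nodes. By Sec. III B, an arbitrarily small fraction of the links touches bad nodes, once $d$ and the volume bound are large. Delete these links. The theorem then applies uniformly in $\tau$: each influence is at most $\theta^d$, and the mixing time of a bounded ball is bounded uniformly in the fields.

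Restoring the links changes probabilities by an exponential factor with arbitrarily small rate. Hence $\mu(\cdot|\tau)$ has Poincaré constant $e^{o(N)}$, uniformly in $\tau$.

Let $\pi=\pi_H(\tau)\mu(\cdot|\tau)$ for any hub law $\pi_H$, and let $\bar f(\tau)=\mu(f|\tau)$. Reversing one hub changes $\mu(\cdot|\tau)$ by a factor $e^{o(N)}$. Split the change of $\bar f$ into a change of $f$ and a change of measure, and bound the latter by (24). This gives

$$\pi[\operatorname{Var}(f|\tau)]+\mathcal E_{\pi_H}(\bar f)\le e^{o(N)}\mathcal E_\pi(f). \tag{25}$$

### B. Proof of Result 2

(a) One flip moves $\mathbf x$ by an amount that vanishes as $N\to\infty$. To leave the well, the system must therefore visit a thin strip along its boundary. By Result 1, the ratio of the Gibbs weights of strip and well is at most $e^{-(\Delta-\delta/2)n}$. By stationarity, the probability of a visit before time $t$ is at most $1+Nt$ times this ratio.

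(b) We use a decomposition of the kind in [18]. Put $\pi_{\mathbf x}=\mathbb P_{\mathbf x}(\tau)\mu(\cdot|\tau)$. A product measure satisfies $\operatorname{Var}\le\mathcal E$. So (25) and (19) give

$$\operatorname{Var}_{\pi_{\mathbf x}}f\le e^{o(N)}\mathcal E_{\pi_{\mathbf x}}(f)\le e^{n\hat F(\mathbf x)+o(n)}\mathcal E_\mu(f). \tag{26}$$

Let $f$ be even under the global spin flip, so that $\pi_{\mathbf x}f=\pi_{-\mathbf x}f$. Every $\mathbf x$ is joined to $\pm\mathbf x_+$ by a path on which $F\le F(\mathbf x)+\Delta$. Indeed, descend along the ray, then along the curve $R=e^{-Q}$, and cross the lower saddle if necessary.

Cut this path into steps of length $\eta$. Consecutive measures $\pi_{\mathbf x}$ differ by a factor at most $e^{C\eta n}$. By (24) and (26),

$$\pi_{\mathbf x}\big[(f-\pi_{\mathbf x_+}f)^2\big]\le e^{n[\hat F(\mathbf x)+\Delta+C\eta]}\mathcal E_\mu(f).$$

By (19), $\mu\le e^{C\eta n}\sum e^{-n\hat F(\mathbf x)}\pi_{\mathbf x}$, where the sum runs over a finite grid of mesh $\eta$. Hence $\operatorname{Var}_\mu f\le e^{(\Delta+C\eta)n}\mathcal E_\mu(f)$ for all even $f$.

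The indicator of $\mathcal T$ is even, $\mu(\mathcal T)\to1$, and $\min_s\mu(s)\ge e^{-CN}$. Taking $\eta$ small proves (b). ∎

### C. Proof of Result 3

Result 2 still allows a barrier of size $o(n)$, which could be proportional to $N$. To exclude it, we show that a nearly stationary law cannot sit on a slope of $F$, at a saddle, or at the origin. Such laws are used in [19,20], and identity (32) below is of the type used in [21].

For a function of the hub spins, put $\partial_iG=\frac12[G(\tau_i=+)-G(\tau_i=-)]$. Let $b_i=\partial_i\mathcal L(\tau,0)$. Under $\mu_H$, the conditional mean of $\tau_i$ is $\tanh b_i$. The FKG inequality gives $\partial_ib_j\ge0$.

*Step 1: hub fields.* We claim that, uniformly in $\tau$,

$$\sum_i|b_i-g_i\hat x_i|=o(n). \tag{27}$$

Choose a set $I$ of hubs, and reverse each independently with probability $\eta$ to obtain $\tau^\eta$. Switching the links of hub $i$ one at a time writes $b_i$ as a sum of terms $\operatorname{artanh}(\theta\sigma_e)$. The reversals change $\sigma_e$ by at most $C\min(\eta P_e,1)$ in mean. Hub–hub links contribute $O(\theta n)$ in total. By (17),

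$$\sum_i\mathbb E|b_i(\tau^\eta)-b_i(\tau)|\le C\eta n+o(n).$$

Since $\frac d{d\eta}\mathbb E\mathcal L(\tau^\eta,0)=-2\sum_I\tau_i\mathbb Eb_i(\tau^\eta)$, the mean change of $\mathcal L$ is $-2\eta\sum_I\tau_ib_i+O(\eta^2n)+o(n)$. By (18), it also equals this expression with $b_i$ replaced by $g_i\hat x_i$. Take for $I$ the hubs where $\tau_i(b_i-g_i\hat x_i)$ has a given sign, and let $\eta\to0$. This proves (27).

*Step 2: an unstable direction.* Let $\mathbf x^*$ be a saddle or the origin. The off-diagonal entry of $\nabla^2F$ is negative. So there is a unit vector $\mathbf v$ with nonnegative components and $\mathbf v\cdot\nabla^2F(\mathbf x^*)\mathbf v<0$. At the origin this form is $-\infty$.

Let $K_L$ be (4) restricted to $\xi w\le L$. As $\kappa\to\infty$ and then $L\to\infty$, the matrix $\nabla^2K_L(\mathbf x^*)-\Lambda$ tends to $-\nabla^2F(\mathbf x^*)$, by (4) and (13). We can thus fix $L$ and $\eta_0>0$ such that, for all large $\kappa$, the vector $\mathbf c=\nabla^2K_L(\mathbf x^*)\mathbf v$ satisfies

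$$\mathbf v\cdot\mathbf c-\mathbf v\cdot\Lambda\mathbf v\ge\eta_0,\qquad|\mathbf c|\le C_0\kappa. \tag{28}$$

Put $u_i=v_ig_i\mathbf 1\{g_i\le L\}$ and $c_i=u_i\operatorname{sech}^2(g_ix_i^*)$. Then $\frac1n\sum_{\text{hubs of }a}g_ic_i\to c_a$ and $\frac1n\sum_iu_ic_i\to\mathbf v\cdot\mathbf c$. Define

$$Y=\sum_iu_i(\tau_i-\tanh b_i),\qquad\Xi=\sum_iu_i\operatorname{sech}^2b_i\;\partial_iY .$$

We show that $\Xi\le-\eta_0n/2$ whenever $\hat{\mathbf x}$ is near $\mathbf x^*$.

Consider a path of $\ell$ links through the bulk, whose end links are stubs of hubs $i$ and $j$. Let $\Sigma$ be the sum of $\theta P$ over all side branches of the path. Switching links one at a time writes $\partial_ib_j$ as a sum of nonnegative terms, one for each pair of links.

The term belonging to our path is at least $\theta\prod_v\theta(1-\sigma_v^2)$. Here $v$ runs over its bulk nodes, and $\sigma_v$ is the cavity magnetization on the side away from $i$, with the stub of $j$ removed. By (6), $\sum_v|\sigma_v|\le\Sigma/(1-\theta)$. Therefore

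$$\partial_ib_j\ge J_{ij}:=\theta^\ell(1-2\Sigma)_+,\qquad\partial_i\tanh b_j\ge e^{-4\theta}J_{ij}\operatorname{sech}^2b_j. \tag{29}$$

As in Sec. III B, we keep only paths of bounded length and remove the bound after $N\to\infty$. For other pairs we set $J_{ij}=0$. Errors due to cycles, including pairs joined by two such paths, sum to $o(N)$.

We next estimate $\sum c_ic_jJ_{ij}$. Without $\Sigma$ it is the linear problem of Sec. III B with $\boldsymbol\chi=\mathbf c$. By (16), its value is $n[\mathbf c\cdot\Lambda^{-1}\mathbf c+o(1)]$.

The $\Sigma$ term is a sum, over bulk nodes, of products along three distinct links. Two links carry $c$-weighted path sums, for which (11) and (28) give $\bar U\le C_0$. The third carries $P$, for which $\bar U\le C_0/(\kappa w_*)$. There are at most $n\,dw/w^3$ nodes with label in $dw$. The argument for (M) bounds the total by $C_0n/\kappa$. Thus

$$\sum_{i\ne j}c_ic_jJ_{ij}\ge n\left[\mathbf c\cdot\Lambda^{-1}\mathbf c-C_0/\kappa-o(1)\right]. \tag{30}$$

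We also need the row sums of $J$. A stub $e$ contributes to them only if one of its paths has $\Sigma<1/2$, and then $P_e<1$. Its contribution is therefore at most $\theta\min(P_e,1)$. The concentration argument of Sec. III C, applied to all sets $I$ of hubs, gives

$$\sum_{i\in I}\sum_jJ_{ij}\le C\sum_{i\in I}g_i+o(n).$$

Together with (27), this lets us replace $\operatorname{sech}^2b_i$ by $\operatorname{sech}^2(g_ix_i^*)$ after inserting (29) into $\Xi$. The cost is at most $Cn|\hat{\mathbf x}-\mathbf x^*|+o(n)$. Finally, $\mathbf c\cdot\Lambda^{-1}\mathbf c\ge2\mathbf v\cdot\mathbf c-\mathbf v\cdot\Lambda\mathbf v$. From (28) and (30),

$$\Xi/n\le-\eta_0+C_0/\kappa+C|\hat{\mathbf x}-\mathbf x^*|+o(1). \tag{31}$$

Choosing $\kappa$ large proves the claim.

*Step 3: no trap.* Suppose that $f$ vanishes on $\mathcal T$, that $\mu(f^2)=1$, and that $\mathcal E_\mu(f)\le e^{-\eta N}$ for some fixed $\eta>0$. By (25), both $\mu[\operatorname{Var}(f|\tau)]$ and $\mathcal E_{\mu_H}(\bar f)$ are exponentially small. Let $\pi\propto\bar f^2\mu_H$.

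If $\hat{\mathbf x}(\tau)$ is within $\delta/2$ of $\pm\mathbf x_+$, then $\mu(\mathcal T|\tau)\ge1/2$, so $\bar f^2\le2\operatorname{Var}(f|\tau)$. Hence $\pi$ gives these $\tau$ vanishing mass. We show that the remaining $\tau$ have small mass too.

For any $G$ bounded by a power of $N$,

$$\pi[(\tau_i-\tanh b_i)G]=\pi[\operatorname{sech}^2b_i\;\partial_iG]+O(e^{-\eta N/5}). \tag{32}$$

Indeed, the difference of the two integrands has conditional mean zero under $\mu_H$. By the Cauchy–Schwarz inequality, its $\pi$-mean is at most $C\sup|G|\,\mathcal E_{\mu_H}(\bar f)^{1/2}$.

For any weights $0\le u_i\le g_i$, the corresponding sum $Y$ satisfies $\partial_iY\le u_i$. Taking $G=Y$ in (32) gives $\pi(Y^2)\le\sum_ig_i^2+1=o(N^2)$.

First choose $u_i=g_i$ on network $a$ and zero on the other. By (27), (4) and $\boldsymbol\chi=\nabla\Psi(\hat{\mathbf x})$,

$$Y/n=\frac{\partial F}{\partial x_a}(\hat{\mathbf x})+o(1).$$

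So under $\pi$ the vector $\hat{\mathbf x}$ concentrates near the stationary points of $F$.

Now take the weights of Step 2. Let $\mathcal B(\boldsymbol\chi)\ge0$ be a Lipschitz function, equal to one near $\nabla\Psi(\mathbf x^*)$ and supported where $\Xi\le-\eta_0n/2$. Let $\tau^i$ denote $\tau$ with hub $i$ reversed. Then

$$\partial_i(Y\mathcal B)=\mathcal B\,\partial_iY+Y(\tau^i)\,\partial_i\mathcal B .$$

Here $|\partial_i\mathcal B|\le Cg_i/n$, and $|Y(\tau^i)-Y(\tau)|=o(n)$ by (27). Using (32) with $G=Y\mathcal B$,

$$0\le\pi(Y^2\mathcal B)\le\pi(\mathcal B\,\Xi)+C\pi|Y|+o(n)\le-\tfrac12\eta_0n\,\pi(\mathcal B)+o(n).$$

Thus the saddles and the origin carry mass $o(1)$. For $\lambda>\lambda_c$ the only other stationary points are $\pm\mathbf x_+$, and we have a contradiction.

The dynamics killed on $\mathcal T$ therefore has lowest eigenvalue at least $e^{-o(N)}$. Since $\min_s\mu(s)\ge e^{-CN}$, Result 3 follows. ∎

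## V. Conclusions

Two weakly connected B-A networks lose their antiparallel state at the temperature (1). It is inversely proportional to the density of cross links and, at a fixed size ratio, independent of $N$. This replaces the logarithmic growth predicted in [5]. Below the threshold the logarithm of the lifetime is

$$2m(m+1)e^{2\alpha}\left(\frac{m-1}{m+1}\right)^{T}N\,[\Delta+o(1)],$$

with $\Delta$ given by (22). Above the threshold it is $o(N)$.

The formulas are asymptotic for small $p$ with $pT$ bounded, and they assume the same $m$ in both networks. Because $N\to\infty$ is taken first, they do not describe the finite-size regime $T\sim\ln N$, which contains $T_{c+}$. The lower bound on the lifetime concerns a system prepared in the well, whereas both upper bounds hold for every initial state. Unequal values of $m$ and the crossover at $p\sim1/\ln N$ remain open.

## References

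[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] A. Aleksiejuk, J. A. Hołyst and D. Stauffer, Physica A **310**, 260 (2002).

[3] G. Bianconi, Phys. Lett. A **303**, 166 (2002).

[4] R. van der Hofstad and R. Ray, arXiv:2504.04007.

[5] K. Suchecki and J. A. Hołyst, Phys. Rev. E **74**, 011122 (2006).

[6] K. Suchecki and J. A. Hołyst, arXiv:0802.1499; see also Phys. Rev. E **80**, 031110 (2009).

[7] M. Bolfe, L. Nicolao and F. L. Metz, arXiv:1804.01630.

[8] S. Baldassarri, A. Gallo, V. Jacquier and A. Zocca, arXiv:2212.12536.

[9] A. Bianchi, V. Jacquier and M. Sfragara, arXiv:2604.20631.

[10] A. Bovier, F. den Hollander, S. Marello, E. Pulvirenti and M. Slowik, arXiv:2209.09827.

[11] O. Riordan, Combin. Probab. Comput. **14**, 897 (2005).

[12] A. Dembo and A. Montanari, Ann. Appl. Probab. **20**, 565 (2010).

[13] N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Ann. Probab. **42**, 1 (2014), Theorems 2.1 and 2.2 and Lemmas 3.1 and 3.2.

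[14] A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray, arXiv:2212.05551.

[15] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press), p. 148.

[16] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Theorem 2.3.6.

[17] E. Mossel and A. Sly, Ann. Probab. **41**, 294 (2013).

[18] N. Madras and D. Randall, Ann. Appl. Probab. **12**, 581 (2002).

[19] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[20] K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu, arXiv:2405.20849.

[21] S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).
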